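\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Jacobi-Perron period lengths in a number field]{The period lengths of Jacobi-Perron expansions in a given number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

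\begin{abstract}
For every real number field $\bbK$ of degree $n \geq 2$, we determine the
period lengths of the Jacobi-Perron expansions of bases of $\bbK$. A length
$m \geq 2$ occurs if and only if $\bbK$ has a unit of norm $(-1)^{m(n-1)}$.
The length $1$ occurs if and only if $\bbK$ has a positive unit that is
negative under all its other real embeddings. Each length that occurs does so
for infinitely many purely periodic expansions. If the length $1$ occurs, or
if $n \mid m$, then the bases can be chosen to be bases of orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 2$. The Jacobi-Perron Algorithm (JPA) \cite{P,B} attaches to
$\balpha^{(0)} \in \bbR^{n-1}$ a sequence of vectors
$\balpha^{(\nu)}=\big( \alpha_{1}^{(\nu)},\ldots,\alpha_{n-1}^{(\nu)} \big)$
and a sequence of {\it digits}
$\ba^{(\nu)}=\big( a_{1}^{(\nu)},\ldots,a_{n-1}^{(\nu)} \big)$ by the rules
$a_{i}^{(\nu)}=\lfloor \alpha_{i}^{(\nu)} \rfloor$ and
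$$
\balpha^{(\nu+1)}=\frac{1}{\alpha_{1}^{(\nu)}-a_{1}^{(\nu)}}
\left( \alpha_{2}^{(\nu)}-a_{2}^{(\nu)},\ldots,
\alpha_{n-1}^{(\nu)}-a_{n-1}^{(\nu)},1 \right),
$$
for as long as the denominator is non-zero. The case $n=2$ gives ordinary
continued fractions.

The expansion is {\it periodic} if $\balpha^{(\nu+m)}=\balpha^{(\nu)}$ for some
$m \geq 1$ and all large $\nu$, and the least such $m$ is its {\it period
length}. It is {\it purely periodic} if the equality holds for all
$\nu \geq 0$. The product of the $\alpha_{n-1}^{(\nu)}$ over one period is an
algebraic unit, the {\it Hasse-Bernstein unit} \cite{BH}.

Throughout, $\bbK \subset \bbR$ is a number field of degree $n$. We call
$\balpha \in \bbK^{n-1}$ a {\it basis tuple} of $\bbK$ if
$1,\alpha_{1},\ldots,\alpha_{n-1}$ is a $\bbQ$-basis of $\bbK$. For $n \geq 3$,
it is an old problem to decide whether every basis tuple has a periodic
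expansion. Another is to describe the periods that arise from a given field
(see Karpenkov \cite{K}). We deal with the following part of the second
problem.

\begin{question}
Which integers are period lengths of JPA expansions of basis tuples of $\bbK$?
\end{question}

Most of the known families let the field vary. For $n=3$, Levesque and Rhin
\cite{LR} found families with period lengths $3k+1$ and $4k+1$, and Adam
\cite{A} carried their construction over to higher degree. Voutier \cite{V}
then gave, for all $m \geq n \geq 2$, explicit infinite families of tuples of
algebraic integers with purely periodic expansions of period length $m$.
His fields depend on the parameters, and he left open whether their defining
polynomials are irreducible.

For a field given in advance, the closest result is that of Paysant-Le Roux and
Dubois \cite{PD}. Using Pisot numbers, they proved that the period length $m=n$
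occurs infinitely often in every $\bbK$. Adam and Rhin \cite{AR1,AR2} showed
that a given unit belongs to only finitely many purely periodic expansions, and
gave algorithms to list them. For $n=2$, Gawron and Kobos \cite{GK} studied the
narrower class of numbers $k\sqrt{d}$ with $d$ fixed, and showed that
infinitely many period lengths are each attained for infinitely many $k$.

\section{Results}

We answer the Question for every field. Compared with \cite[Theorem~1]{V}, the
field is prescribed, its degree is exactly $n$, and there is no restriction
$m \geq n$.

A {\it Pisot unit of $\bbK$} is a unit $\eta>1$ of $\bbK$ whose images under
the other $n-1$ embeddings of $\bbK$ have absolute value less than $1$. Such
units exist by Dirichlet's unit theorem, and each of them generates $\bbK$.
A unit has {\it signature $(+,-,\ldots,-)$} if it is positive and its images
under all the other real embeddings of $\bbK$, if there are any, are negative.

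\begin{theorem}
\label{thm:1}
Let $\bbK \subset \bbR$ be a number field of degree $n \geq 2$ and let
$m \geq 1$. The following are equivalent.

\noindent
{\rm (a)} Some basis tuple of $\bbK$ has a periodic JPA expansion of period
length $m$.

\noindent
{\rm (b)} Infinitely many basis tuples of $\bbK$ have purely periodic JPA
expansions of period length $m$.

\noindent
{\rm (c)} Either $m \geq 2$ and $\bbK$ has a unit of norm $(-1)^{m(n-1)}$, or
$m=1$ and $\bbK$ has a unit of signature $(+,-,\ldots,-)$.

Furthermore, let $m \geq 2$ and let $\eta$ be any Pisot unit of $\bbK$ of norm
$(-1)^{m(n-1)}$. Then for all $k$ in an infinite arithmetic progression,
$\eta^{k}$ is the Hasse-Bernstein unit of an expansion as in {\rm (b)} whose
digits $\ba^{(1)},\ldots,\ba^{(m-1)}$ do not depend on $k$.
\end{theorem}

\begin{remark}
The set of period lengths is therefore one of
$$
\{1,2,3,\ldots\}, \qquad \{2,3,4,\ldots\}, \qquad \{2,4,6,\ldots\}.
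$$
Every even length occurs in every field, and every length $m \geq 2$ occurs in
every field of odd degree. A field containing $\sqrt{3}$ has no unit of norm
$-1$, so there the lengths are exactly the even ones.
\end{remark}

The tuples in \cite{V} consist of algebraic integers. This feature can often be
kept in a prescribed field.

\begin{theorem}
\label{thm:2}
Let $m \geq 1$, and suppose that $\bbK$ has a unit of signature
$(+,-,\ldots,-)$ or that $n \mid m$. Then there are infinitely many basis
tuples $\balpha$ of $\bbK$ with purely periodic JPA expansions of period length
$m$ such that $\bbZ+\bbZ\alpha_{1}+\cdots+\bbZ\alpha_{n-1}$ is an order of
$\bbK$.
\end{theorem}

\begin{remark}
The first hypothesis holds in every field with just one real embedding. It also
holds in the field generated by the positive root of $X^{n}-aX^{n-1}-1$ for any
integer $a \geq 3$, which is a Pisot unit of degree $n$ by Rouch\'{e}'s theorem.
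So, in every degree, a single field contains infinite families of tuples of
algebraic integers for all period lengths $m \geq 1$.
\end{remark}

The proof of Theorem~\ref{thm:1} begins with a string of $m$ integer vectors
that has the right characteristic polynomial, but that need not be the period
of any expansion. We replace its entries one at a time, in cyclic order, each
time passing to a much higher power of $\eta$. In suitable positive
coordinates, a replacement is close to the shift
$(t_{0},\ldots,t_{N-1}) \mapsto (t_{1},\ldots,t_{N-1},0)$. So all the
coordinates eventually become small, and from then on the new entries are
genuine JPA digits.

\section{Preliminary Lemmas}

From now on, any $\ba=(a_{1},\ldots,a_{n-1}) \in \bbR^{n-1}$ may be called a
digit. Let $A(\ba)$ be the $n \times n$ matrix given by
$$
A(\ba)(x_{0},\ldots,x_{n-1})^{T}
=(x_{n-1},\,x_{0}+a_{1}x_{n-1},\ldots,\,x_{n-2}+a_{n-1}x_{n-1})^{T}.
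$$
Its characteristic polynomial is $X^{n}-a_{n-1}X^{n-1}-\cdots-a_{1}X-1$ and its
determinant is $(-1)^{n-1}$. One step of the JPA reads
\begin{equation}
\label{eq:step}
A\big( \ba^{(\nu)} \big) \big( 1,\balpha^{(\nu+1)} \big)^{T}
=\alpha_{n-1}^{(\nu+1)} \big( 1,\balpha^{(\nu)} \big)^{T}.
\end{equation}

A {\it word} of length $m$ is a sequence
$\big( \ba^{(0)},\ldots,\ba^{(m-1)} \big)$ of digits, and we read its
superscripts modulo $m$. Its {\it matrix} and its {\it polynomial} are
$$
M=A\big( \ba^{(0)} \big) \cdots A\big( \ba^{(m-1)} \big)
\quad \text{and} \quad \chi(X)=\det(XI-M).
$$
The polynomial is unchanged by cyclic permutations of the word, and
$\chi(0)=(-1)^{n+m(n-1)}$. We call a digit {\it dominant} if it is integral,
$a_{n-1} \geq 1$ and $0 \leq a_{i}<a_{n-1}$ for $1 \leq i \leq n-2$. An example
is $\be=(0,\ldots,0,1)$.

Our first lemma is a simple case of Perron's theory \cite{P}.

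\begin{lemma}
\label{lem:word}
Suppose that a word of length $m$ has dominant digits and that $\chi$ is the
minimal polynomial of a Pisot unit $\epsilon$ of $\bbK$. Then $M$ has a unique
$\epsilon$-eigenvector of the form $\xi=(1,\balpha)^{T}$, and $\balpha$ is a
basis tuple of $\bbK$. The JPA expansion of $\balpha$ is purely periodic, with
digits $\ba^{(\nu)}$. If $\ba^{(0)}$ differs from each of
$\ba^{(1)},\ldots,\ba^{(m-1)}$, then the period length is $m$ and the
Hasse-Bernstein unit is $\epsilon$.
\end{lemma}

\begin{proof}
The non-negative matrix $A(\be)$ is primitive, as its graph is an $n$-cycle
with a loop. Since $M \geq A(\be)^{m}$ entrywise, $M$ is primitive too. Its
spectral radius is $\epsilon$, so $\xi$ exists, is unique and is positive by the
Perron-Frobenius theorem. The entries of $\xi$ lie in $\bbK$, and their
$\bbQ$-span is stable under multiplication by $\epsilon$. Hence this span is
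$\bbQ(\epsilon)=\bbK$.

For $0 \leq \nu \leq m$, let $(1,\balpha^{(\nu)})^{T}$ be proportional to the
positive vector $A(\ba^{(\nu)}) \cdots A(\ba^{(m-1)})\xi$. Then
$\balpha^{(m)}=\balpha^{(0)}=\balpha$, and we extend the sequence periodically.
It satisfies \eqref{eq:step}. With $\alpha_{0}^{(\nu)}=1$, this says that
$$
\alpha_{i}^{(\nu)}-a_{i}^{(\nu)}
=\alpha_{i-1}^{(\nu+1)}/\alpha_{n-1}^{(\nu+1)}>0
\qquad (1 \leq i \leq n-1).
$$
These quotients are less than $1$ for $i=1$, because
$\alpha_{n-1}^{(\nu)}>a_{n-1}^{(\nu)} \geq 1$ for all $\nu$. If they are less
than $1$ for some $i \leq n-2$ and all $\nu$, then
$\alpha_{i}^{(\nu)}<a_{i}^{(\nu)}+1 \leq a_{n-1}^{(\nu)}<\alpha_{n-1}^{(\nu)}$,
so the same is true for $i+1$. Thus
$a_{i}^{(\nu)}=\lfloor \alpha_{i}^{(\nu)} \rfloor$ throughout, and our sequence
is the JPA expansion of $\balpha$. The last hypothesis excludes a shorter
period, and \eqref{eq:step} gives
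$\prod_{\nu=1}^{m}\alpha_{n-1}^{(\nu)}=\epsilon$.
\end{proof}

Next we vary one digit of an integral word. Put $\bu=(1,0,\ldots,0)$, a row
vector of length $n$. Adding $\bd \in \bbR^{n-1}$ to $\ba^{(0)}$ replaces $M$ by
\begin{equation}
\label{eq:rank1}
M'=M+(0,\bd)^{T}\bu M.
\end{equation}
This is a change of rank at most one, so $\chi$ is replaced by
$\chi-\Phi(\bd)$ with $\Phi$ linear. The leading and constant coefficients of
$\chi$ do not move, and so
$$
\Phi \colon \bbR^{n-1} \longrightarrow \bbR X+\cdots+\bbR X^{n-1}.
$$
The map $\Phi$ has an integer matrix, which depends only on the other digits.
By cyclic permutation, there is such a map for each position in the word. If it
is bijective, we say that the position is {\it regular}, and we call
$\Phi^{-1}\big( X^{n-1} \big)$ its {\it direction}. We want directions in the
open cone
$$
\cC=\left\{ \bd \in \bbR_{>0}^{n-1} : d_{i}<d_{n-1} \text{ for }
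1 \leq i \leq n-2 \right\}.
$$

The next lemma rests on the periodicity of the powers of a unit modulo an
integer. This is a familiar device for $n=2$; see, for example, \cite{GK}.

\begin{lemma}
\label{lem:power}
Let $\eta$ be a Pisot unit of $\bbK$ and let $f_{k}$ be the minimal polynomial
of $\eta^{k}$. Suppose that an integral word has polynomial $f_{k_{0}}$, where
$k_{0} \geq 1$, and has the digit $\ba$ in a regular position with direction
$\bd$. Let $Q$ be a non-zero integer. Then for all $k$ in an infinite
arithmetic progression, there is an integral digit $\bb_{k} \equiv \ba \bmod Q$
such that replacing this digit $\ba$ by $\bb_{k}$ gives a word with polynomial
$f_{k}$. Moreover, $\bb_{k}/\eta^{k} \to \bd$ as $k \to \infty$. In particular,
if $\bd \in \cC$, then $\bb_{k}$ is dominant for large $k$.
\end{lemma}

\begin{proof}
Choose an even $h>0$ with $\eta^{h} \equiv 1 \bmod Q\det\Phi$ in $\bbZ[\eta]$,
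and let $k \geq k_{0}$ with $k \equiv k_{0} \bmod h$. Since $f_{k}$ is the
characteristic polynomial of $\eta^{k}$ acting on $\bbZ[\eta]$, we have
$f_{k} \equiv f_{k_{0}} \bmod Q\det\Phi$. Also $f_{k}(0)=f_{k_{0}}(0)$, as $h$
is even. So we can take $\bb_{k}=\ba+\Phi^{-1}(f_{k_{0}}-f_{k})$. The other
conjugates of $\eta^{k}$ tend to $0$, so $f_{k}/\eta^{k} \to -X^{n-1}$, and the
limit follows.
\end{proof}

The remaining two lemmas of this section are used only for
Theorem~\ref{thm:2}.

\begin{lemma}
\label{lem:ring}
Consider a word as in the first sentence of Lemma~$\ref{lem:word}$, and suppose
that the entries of its eigenvector $\xi$ span a ring over $\bbZ$. There is an
integer $Q \neq 0$ such that the same is true of every other such word that is
obtained by changing $\ba^{(0)}$ within its class modulo $Q$.
\end{lemma}

\begin{proof}
Let $P$ be the integer matrix with rows $\bu M^{j}$ for $0 \leq j \leq n-1$.
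Then $P\xi=(1,\epsilon,\ldots,\epsilon^{n-1})^{T}$, so $Q=\det P$ is non-zero and
$\alpha_{i}\xi=\sum_{j}(P^{-1})_{ij}M^{j}\xi$. The entries of $\xi$ are linearly
independent over $\bbQ$, so they span a ring if and only if
\begin{equation}
\label{eq:ring}
\sum_{j=0}^{n-1} (\operatorname{adj} P)_{ij}M^{j} \equiv 0 \bmod \det P
\qquad (0 \leq i \leq n-1).
\end{equation}
Let $M'$ and $P'$ belong to the new word. By \eqref{eq:rank1} and induction,
$\bu (M')^{j}-\bu M^{j}$ is a linear combination of the $\bu M^{i}$ with $i<j$.
Hence $\det P'=\det P=Q$. Since $M' \equiv M$ and $P' \equiv P$ modulo $Q$,
condition \eqref{eq:ring} is preserved.
\end{proof}

\begin{lemma}
\label{lem:args}
Let $\eta=\eta_{1},\ldots,\eta_{n}$ be the conjugates of a Pisot unit of
$\bbK$. Let $\kappa=\pm 1$, and suppose that every real $\eta_{l}$ with
$l \geq 2$ has sign $\kappa$. Then there is a sequence of odd integers
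$r \to \infty$ along which $\eta_{l}^{r}/|\eta_{l}|^{r} \to \kappa$ for all
$l \geq 2$.
\end{lemma}

\begin{proof}
We use the multiplicative independence result of Mignotte \cite{Mi}, and
include the short argument. Suppose that $\prod \eta_{l}^{k_{l}}=1$ for
integers $k_{l}$. After a Galois conjugation, we may assume that $k_{1}$ is the
largest exponent. As $\sum \log|\eta_{l}|=0$, we have
$\sum_{l \geq 2}(k_{l}-k_{1})\log|\eta_{l}|=0$. Every term is non-negative, so
all the $k_{l}$ are equal.

Now take one argument $\theta_{j}$ from each pair of non-real conjugates. A
non-trivial integer relation $\sum q_{j}\theta_{j} \in \pi\bbZ$ would give a
relation as above with exponents $q_{j}$ and $-q_{j}$, which is impossible. So
$1$ and the $\theta_{j}/\pi$ are linearly independent over $\bbQ$. By
Kronecker's theorem, the vectors $(r\theta_{j})_{j}$ with $r$ odd and positive
are dense modulo $2\pi$. Odd powers keep the signs of the real conjugates, and
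the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

\subsection{The conditions are necessary}

It is clear that (b) implies (a). Suppose that (a) holds. By \eqref{eq:step},
every $\balpha^{(\nu)}$ is a basis tuple. Take a period beginning at some
$\nu \geq 1$, so that its digits are non-negative. By \eqref{eq:step} again,
its matrix $M$ represents multiplication by the Hasse-Bernstein unit
$\epsilon>1$ in a basis of $\bbK$. So $\epsilon$ has norm
$\det M=(-1)^{m(n-1)}$.

If $m=1$, then the images of $\epsilon$ under the embeddings of $\bbK$ are the
roots of $X^{n}-a_{n-1}X^{n-1}-\cdots-a_{1}X-1$, with all $a_{i} \geq 0$. By
Descartes' rule of signs, exactly one of them, counted with multiplicity, is
positive. So $\epsilon$ has signature $(+,-,\ldots,-)$. This proves (c).

For $m=1$, the implication from (c) to (b) is contained in
Theorem~\ref{thm:2}, which is proved independently in
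Section~\ref{sect:thm2}. So suppose from now on that $m \geq 2$ and that (c)
holds. There is a positive unit of norm $(-1)^{m(n-1)}$: we take $1$ if this
sign is positive, and otherwise $n$ is even, so $-1$ has norm $1$. Multiplying
by a high even power of a Pisot unit gives a Pisot unit of norm
$(-1)^{m(n-1)}$. It therefore suffices to prove the last assertion of the
theorem. We fix $\eta$ as there and let $f_{k}$ be the minimal polynomial of
$\eta^{k}$.

\subsection{The polynomial of a word as an $m \times m$ determinant}

Let $V$ be the real vector space with basis $\{y_{k}\}_{k \in \bbZ}$. The
{\it lower end} and {\it upper end} of a non-zero element of $V$ are the least
and the greatest $k$ for which $y_{k}$ occurs in it. Setting $Xy_{k}=y_{k+m}$
makes $V$ a free module over $R=\bbR[X,X^{-1}]$ with basis
$y_{1},\ldots,y_{m}$. Determinants of $m$-tuples in $V$ are taken with respect
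to this basis.

Given a word of length $m$, put
\begin{equation}
\label{eq:rho}
\rho_{\nu}=y_{\nu+1}-\sum_{i=1}^{n-1}a_{i}^{(\nu)}y_{\nu+1-n+i}-y_{\nu+1-n}
\qquad (\nu \in \bbZ).
\end{equation}
Then $X\rho_{\nu}=\rho_{\nu+m}$, so the real span, $W$, of all the $\rho_{\nu}$
is the $R$-span of $\rho_{0},\ldots,\rho_{m-1}$. By considering the least and
the greatest $\nu$ in a linear combination, we see that
\begin{equation}
\label{eq:width}
\text{the ends of a non-zero element of $W$ differ by at least $n$.}
\end{equation}

We claim that
\begin{equation}
\label{eq:det}
\chi(X)=X^{n}\det(\rho_{0},\ldots,\rho_{m-1}).
\end{equation}
By \eqref{eq:rho} and \eqref{eq:width}, each row
$Y_{\nu}=(y_{\nu+1-n},\ldots,y_{\nu})$ gives an $\bbR$-basis of $V/W$. In this
quotient, $Y_{\nu+1}=Y_{\nu}A(\ba^{(\nu)})$, and so $XY_{0}=Y_{0}M$. Since $R$
is a principal ideal domain, the Smith normal form shows that the two sides of
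\eqref{eq:det} agree up to a unit $cX^{j}$ of $R$. The matrix of
$\rho_{0},\ldots,\rho_{m-1}$ has entries in $\bbR[X^{-1}]$ and is unitriangular
modulo $X^{-1}$. Hence both sides have leading term $X^{n}$, and the unit is
$1$.

\subsection{Factorable words}

For $i \in \bbZ$ and $t \in \bbR$, define a linear map $T_{i}(t)$ of $V$ by
$$
T_{i}(t)y_{k}=
\begin{cases}
y_{k}+ty_{k-1} & \text{if $k \equiv i \bmod m$,} \\
y_{k} & \text{otherwise.}
\end{cases}
$$
As $m \geq 2$, this is an elementary automorphism of the $R$-module $V$, with
determinant $1$ and inverse $T_{i}(-t)$. It acts on tuples entry by entry.
Products of such maps with positive parameters are standard in the theory of
total positivity for loop groups \cite{LP}, but we need no results from that
theory.

Put $N=(m-1)(n-1)$. For $0 \leq i \leq N$ and $0 \leq \ell \leq m-2$, let
$$
\lambda_{i}(\ell)=\ell-\#\{ j : 0 \leq j<i,\ j \equiv \ell \bmod (m-1) \}.
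$$
Thus $\lambda_{0}(\ell)=\ell$ and $\lambda_{N}(\ell)=\ell+1-n$. Let $\cS_{i}$ be
the set of tuples $v=(v_{0},\ldots,v_{m-2})$ of non-zero elements of $V$ such
that $v_{\ell}$ has lower end $\lambda_{i}(\ell)$ and upper end at most
$\ell+1$. It is an open subset of a finite-dimensional real vector space. For
every word, $(\rho_{0},\ldots,\rho_{m-2}) \in \cS_{N}$.

\begin{lemma}
\label{lem:peel}
Let $0 \leq i<N$ and write $i=q(m-1)+r$ with $0 \leq r \leq m-2$. The map
$(t,v) \mapsto v'=T_{i}(t)v$ is a homeomorphism from
$\bbR^{\times} \times \cS_{i}$ onto the open set of those $v' \in \cS_{i+1}$ for
which the coefficient, $\gamma$, of $y_{r-q}$ in $v'_{r}$ is non-zero. The
lowest coefficients of $v_{r}$ and $v'_{r}$ are $\gamma$ and $t\gamma$
respectively. The lowest coefficients of the other entries are unchanged, as is
the coefficient of $y_{\ell+1}$ in $v_{\ell}$ for each $\ell$.
\end{lemma}

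\begin{proof}
We have $\lambda_{i}(\ell)=\ell-q-1$ for $\ell<r$ and $\lambda_{i}(\ell)=\ell-q$
for $\ell \geq r$. These are $m$ consecutive integers with $r-q-1$ left out.
Since $i \equiv r-q \bmod m$, we have $\lambda_{i}(r) \equiv i$, while
$\lambda_{i}(\ell) \not\equiv i,i-1 \bmod m$ for $\ell \neq r$. So for
$\ell \neq r$, the maps $T_{i}(\pm t)$ preserve the lower end and the lowest
coefficient of the $\ell$-th entry. In the $r$-th entry, $T_{i}(t)$ preserves
the lowest term $\gamma y_{r-q}$ and creates the term $t\gamma y_{r-q-1}$.

Conversely, given $v'$ with $\gamma \neq 0$, we define $t$ by requiring that the
lowest coefficient of $v'_{r}$ be $t\gamma$. Then $T_{i}(-t)v' \in \cS_{i}$,
and this gives a continuous inverse. The last statement holds because
$y_{\ell+2}$ does not occur in $v_{\ell}$.
\end{proof}

By induction, for $0 \leq i \leq N$, the map
$$
\Psi_{i}(t_{0},\ldots,t_{i-1};v)=T_{i-1}(t_{i-1}) \cdots T_{1}(t_{1})T_{0}(t_{0})v
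$$
is a homeomorphism from $(\bbR^{\times})^{i} \times \cS_{0}$ onto an open subset
of $\cS_{i}$.

We call a word {\it factorable}, with {\it parameters} $t_{0},\ldots,t_{N-1}$,
if these numbers are positive and there are positive numbers
$B_{0},\ldots,B_{m-2}$ such that
\begin{equation}
\label{eq:fact}
\rho_{\ell}=E(y_{\ell+1}-B_{\ell}y_{\ell}) \quad (0 \leq \ell \leq m-2),
\end{equation}
where $E=T_{N-1}(t_{N-1}) \cdots T_{0}(t_{0})$. This places no condition on the
last digit, $\ba^{(m-1)}$.

\begin{lemma}
\label{lem:dir}
{\rm (a)} We have $Ey_{m-1}=\sum_{i=1}^{n-1}w_{i}y_{m-n+i}$, where $w_{n-1}=1$
and $w_{1},\ldots,w_{n-2}$ are non-zero polynomials in $t_{0},\ldots,t_{N-1}$
with non-negative coefficients and no constant term.

\noindent
{\rm (b)} The last position of an integral factorable word is regular. Its
direction is $\bw/B$, where $\bw=(w_{1},\ldots,w_{n-1})$ and
$B=B_{0} \cdots B_{m-2}$.
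\end{lemma}

\begin{proof}
(a) Apply $T_{0}(t_{0}),T_{1}(t_{1}),\ldots$ to $y_{m-1}$ in turn. There is no
cancellation, and $T_{i}(t_{i})$ lowers the lower end, by one, precisely when
this end is congruent to $i$ modulo $m$. This happens for
$i=m-1,2(m-1),\ldots$, and hence $n-2$ times with $i<N$. The statement follows.

(b) For $\bd \in \bbR^{n-1}$, put $v=\sum_{i=1}^{n-1}d_{i}y_{m-n+i}$. Adding
$\bd$ to the last digit subtracts $v$ from $\rho_{m-1}$. So \eqref{eq:det} gives
$\Phi(\bd)=X^{n}\det(\rho_{0},\ldots,\rho_{m-2},v)$. As $\det E=1$,
\begin{align*}
\det(\rho_{0},\ldots,\rho_{m-2},Ey_{m-1})
&=\det(y_{1}-B_{0}y_{0},\ldots,y_{m-1}-B_{m-2}y_{m-2},y_{m-1}) \\
&=(-1)^{m-1}B\det(y_{0},\ldots,y_{m-1})=BX^{-1}.
\end{align*}
Thus $\Phi(\bw)=BX^{n-1}$. Since $BX^{-1}$ is a unit of $R$, the elements
$\rho_{0},\ldots,\rho_{m-2}$ and $Ey_{m-1}$ form an $R$-basis of $V$. So
$\Phi(\bd)=0$ implies that $v \in W$, and then $v=0$ by \eqref{eq:width}. Hence
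$\Phi$ is injective, and therefore bijective.
\end{proof}

\subsection{The initial word}
\label{subsect:init}

Take all the $t_{i}$ and all the $B_{\ell}$ equal to $1$. Then
$E(y_{\ell+1}-y_{\ell})$ has integer coefficients. By Lemma~\ref{lem:peel}, its
highest term is $y_{\ell+1}$ and its lowest term is $-y_{\ell+1-n}$. So
\eqref{eq:rho} and \eqref{eq:fact} define integral digits
$\ba^{(0)},\ldots,\ba^{(m-2)}$, which may have negative entries.

Here $B=1$, so the proof that $\Phi$ is injective in Lemma~\ref{lem:dir}(b) is
equally valid with $\bbR$ replaced by $\bbZ/p\bbZ$, for any prime $p$. Hence
$\det\Phi=\pm 1$. By a suitable integral choice of $\ba^{(m-1)}$, we can
therefore make $\chi$ equal to any monic integer polynomial of degree $n$ with
constant term $(-1)^{n+m(n-1)}$. By our assumption on the norm of $\eta$, one
such polynomial is $f_{1}$.

We have obtained an integral factorable word with polynomial $f_{1}$.

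\subsection{Replacing a digit shifts the parameters}

\begin{lemma}
\label{lem:shift}
Let $\big( \ba^{(0)},\ldots,\ba^{(m-1)} \big)$ be factorable, with parameters
$t_{0},\ldots,t_{N-1}$, and let $\bw$ be as in Lemma~$\ref{lem:dir}$. Let
$(\bb,\tau)$ run through a sequence of digits and real numbers with
$\tau \to +\infty$ and $\bb/\tau \to \bw$. Then the word
\begin{equation}
\label{eq:new}
\big( \ba^{(1)},\ldots,\ba^{(m-2)},\bb,\ba^{(0)} \big)
\end{equation}
is eventually factorable, and its parameters tend to
$(t_{1},\ldots,t_{N-1},0)$.
\end{lemma}

\begin{proof}
Let $\rho'_{\nu}$ be the elements \eqref{eq:rho} for the new word, and let $S$
be the shift $y_{k} \mapsto y_{k-1}$. We have $\rho'_{\ell}=S\rho_{\ell+1}$ for
$0 \leq \ell \leq m-3$, while $\rho'_{m-2}/\tau \to -SEy_{m-1}$. So the tuple
$$
v'=(\rho'_{0},\ldots,\rho'_{m-3},\rho'_{m-2}/\tau) \in \cS_{N}
$$
converges to
$$
v^{\infty}=SE(y_{2}-B_{1}y_{1},\ldots,y_{m-1}-B_{m-2}y_{m-2},-y_{m-1}).
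$$
The factor $T_{0}(t_{0})$ of $E$ fixes $y_{1},\ldots,y_{m-1}$, so it can be
omitted here. Since $ST_{i}(t)=T_{i-1}(t)S$, it follows that
$v^{\infty}=\Psi_{N-1}(t_{1},\ldots,t_{N-1};v^{0})$, where
$$
v^{0}=(y_{1}-B_{1}y_{0},\ldots,y_{m-2}-B_{m-2}y_{m-3},-y_{m-2}) \in \cS_{0}.
$$

Now apply Lemma~\ref{lem:peel} with $i=N-1$, so that $q=n-2$ and $r=m-2$. The
two lowest terms of the last entry of $v'$ are $-(b_{1}/\tau)y_{m-n}$ and
$-(1/\tau)y_{m-n-1}$, where $b_{1}$ is the first entry of $\bb$. As $w_{1}>0$,
we have $b_{1} \to +\infty$. So eventually $v'=T_{N-1}(1/b_{1})v''$ with
$v'' \in \cS_{N-1}$, and $v''=T_{N-1}(-1/b_{1})v' \to v^{\infty}$.

The map $\Psi_{N-1}$ is a homeomorphism onto an open subset of $\cS_{N-1}$.
Hence eventually $v''=\Psi_{N-1}(t'_{0},\ldots,t'_{N-2};v)$, with
$t'_{i} \to t_{i+1}$ and $v \to v^{0}$. In particular, the $t'_{i}$ are
eventually positive and the coefficient of $y_{\ell}$ in $v_{\ell}$ is
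eventually negative. Multiply the last entry of $v$ by $\tau$ and call the
result $\tilde{v}$. Then
$$
(\rho'_{0},\ldots,\rho'_{m-2})=\Psi_{N}(t'_{0},\ldots,t'_{N-2},1/b_{1};\tilde{v}).
$$
By the last statement of Lemma~\ref{lem:peel}, $y_{\ell+1}$ has coefficient $1$
in $\tilde{v}_{\ell}$. So $\tilde{v}_{\ell}=y_{\ell+1}-B'_{\ell}y_{\ell}$ with
$B'_{\ell}>0$, as required.
\end{proof}

\subsection{Making all the digits dominant}
\label{subsect:end}

By Lemma~\ref{lem:dir}(a), there is a number $t^{*}>0$, depending only on $m$
and $n$, such that $\bw \in \cC$ whenever all the parameters lie in $(0,t^{*})$.

Suppose that we have an integral factorable word whose polynomial is one of the
$f_{k}$. By Lemma~\ref{lem:dir}(b), we can apply Lemma~\ref{lem:power} to its
last position, with $Q=1$. The resulting digits $\bb_{k}$ satisfy the hypothesis
of Lemma~\ref{lem:shift} with $\tau=\eta^{k}/B$. So for large $k$ in the
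progression, \eqref{eq:new} with $\bb=\bb_{k}$ is again an integral factorable
word, and its polynomial is $f_{k}$. We call the passage to this word a
{\it move}. By taking $k$ large enough, we can ensure the following.
\begin{enumerate}
\item[(i)] If the last $j \geq 0$ parameters of the old word are less than
$t^{*}$, then so are the last $\min(j+1,N)$ parameters of the new word.
\item[(ii)] If all the parameters of the old word are less than $t^{*}$, then
$\bb_{k}$ is dominant.
\end{enumerate}

Start with the word of Section~\ref{subsect:init}. After $N$ moves, all the
parameters are less than $t^{*}$, and they remain so. After $m-1$ further
moves, the first $m-1$ digits are dominant, by (ii) and the form of
\eqref{eq:new}.

Now keep these $m-1$ digits fixed and apply Lemma~\ref{lem:power} once more to
the last position, whose direction lies in $\cC$. For all large $k$ in an
arithmetic progression, $\bb_{k}$ is dominant and differs from the other
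digits, and the word has polynomial $f_{k}$. Permute the word cyclically so
that $\bb_{k}$ comes first. Lemma~\ref{lem:word} then gives a basis tuple of
$\bbK$ with a purely periodic expansion of period length $m$ and
Hasse-Bernstein unit $\eta^{k}$. Different values of $k$ give different tuples,
and the proof is complete. \qed

\section{Proof of Theorem~\ref{thm:2}}
\label{sect:thm2}

If $\bbK$ has a unit of signature $(+,-,\ldots,-)$, put $\kappa=-1$ and $g=m$.
Otherwise, put $\kappa=1$ and $g=m/n$. We construct a word of length $m/g$ whose
eigenvector spans an order. We then repeat it $g$ times and change the first
digit.

\subsection{The choice of units}

There is a Pisot unit whose other real conjugates all have sign $\kappa$. For
$\kappa=1$, take the square of a Pisot unit. For $\kappa=-1$, multiply the given
unit by a high even power of a Pisot unit. By Lemma~\ref{lem:args}, there is
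then a sequence of Pisot units $\eta$ of norm $\kappa^{n-1}$ whose conjugates,
numbered so that $\eta=\eta_{1}>|\eta_{2}| \geq \cdots \geq |\eta_{n}|$, satisfy
$$
\eta \to \infty, \qquad \eta_{l} \to 0 \quad \text{and} \quad
\eta_{l}/|\eta_{l}| \to \kappa \qquad (2 \leq l \leq n).
$$
Limits below are taken along this sequence. For real $F$ and $F'$, we write
$F \asymp F'$ if $F/F'$ eventually lies between two positive constants. Note
that this relation keeps track of signs.

Let $\mu=(\mu_{1},\ldots,\mu_{n})$ be a fixed partition and let $s_{\mu}$ be the
value of the corresponding Schur polynomial at $(\eta_{1},\ldots,\eta_{n})$.
Then
\begin{equation}
\label{eq:schur}
s_{\mu} \asymp \eta^{\mu_{1}}\prod_{l=2}^{n} \big( \kappa|\eta_{l}| \big)^{\mu_{l}}.
\end{equation}
Indeed, the Schur polynomial is homogeneous with non-negative coefficients, it
contains the monomial with exponent $\mu$, and every exponent $\mu'$ in it
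satisfies $\sum_{l \leq j}\mu'_{l} \leq \sum_{l \leq j}\mu_{l}$ for all $j$
\cite[I.5, I.6]{Ma}. The monomial with exponent $\mu'$, divided by the
right-hand side of \eqref{eq:schur}, has absolute value
$$
\prod_{j=1}^{n-1}|\eta_{j+1}/\eta_{j}|^{\sum_{l \leq j}(\mu_{l}-\mu'_{l})} \leq 1.
$$
This quotient tends to $0$ if $\mu'_{1}<\mu_{1}$, its argument tends to $0$ if
$\mu'_{1}=\mu_{1}$, and it tends to $1$ if $\mu'=\mu$. As $s_{\mu}$ is real,
\eqref{eq:schur} follows.

In particular, the elementary symmetric functions of the $\eta_{l}$ satisfy
$e_{j} \asymp \kappa^{j-1}\eta|\eta_{2} \cdots \eta_{j}|$. So
$e_{j+1}/e_{j} \to 0$ for $1 \leq j \leq n-1$, and $|e_{n-1}| \to \infty$.

\subsection{Words of length $1$ and $n$}

The use of a Pisot unit to obtain period length $n$ is due to Paysant-Le Roux
and Dubois \cite{PD}. We need a version with an explicit eigenvector.

Let $z$ be an indeterminate. Put $U=z$ if $\kappa=-1$ and $U=1-z$ if
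$\kappa=1$. In both cases, $-z-\kappa U$ is a constant. The polynomial
$p=\prod_{l=1}^{n}(1-\eta_{l}z)$ has constant term $1$ and leading coefficient
$(-1)^{n}\kappa^{n-1}$. So there is an integral digit $\bc$ such that
$C=\sum_{i=1}^{n-1}c_{i}U^{n-1-i}$ satisfies
$$
p=
\begin{cases}
1-z^{n}-zC & \text{if $\kappa=-1$,} \\
U^{n}-zC & \text{if $\kappa=1$.}
\end{cases}
$$
Thus $C=\sum_{j=1}^{n-1}(e_{j}+O(1))(-z)^{j-1}$, which gives
$c_{n-j} \asymp \kappa^{j-1}e_{j} \asymp \eta|\eta_{2} \cdots \eta_{j}|$. Hence
$\bc$ is eventually dominant and different from $\be$. Our {\it basic word} is
$(\bc)$ if $\kappa=-1$, and it is the word $(\bc,\be,\ldots,\be)$ of length $n$
if $\kappa=1$. Let $M_{0}$ be its matrix.

Put $\beta_{j}=\eta\,e_{j}(\eta_{2},\ldots,\eta_{n})$ and define
$\xi=(\alpha_{0},\ldots,\alpha_{n-1})^{T}$ by
\begin{equation}
\label{eq:G}
G=\frac{\eta p}{1-\eta z}=\sum_{j=0}^{n-1}\beta_{j}(-z)^{j}
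=\sum_{i=0}^{n-1}\alpha_{i}U^{n-1-i}.
\end{equation}
Then $\alpha_{0}=\kappa^{n-1}\beta_{n-1}=1$. Also
$\beta_{j}/\eta=\sum_{i=0}^{j}e_{j-i}(-\eta)^{i}$, so the $\beta_{j}$ form a
$\bbZ$-basis of $\eta\bbZ[\eta]=\bbZ[\eta]$. Therefore the $\alpha_{i}$ do too.

We check that $M_{0}\xi=\eta\xi$. If $\kappa=-1$, then comparing coefficients in
$(1-\eta z)G=\eta p$ gives $\alpha_{n-1}=\eta$ and
$\alpha_{i-1}+c_{i}\eta=\eta\alpha_{i}$, as required. If $\kappa=1$, put
$\sigma_{i}=\alpha_{i}+\cdots+\alpha_{n-1}$. Repeated application of $A(\be)$
gives $A(\be)^{n-1}\xi=(\sigma_{1},\ldots,\sigma_{n-1},\sigma_{0})^{T}$, and so
$$
M_{0}\xi=(\sigma_{0},\,\sigma_{1}+c_{1}\sigma_{0},\ldots,\,
\sigma_{n-1}+c_{n-1}\sigma_{0})^{T}.
$$
Setting $z=0$ in \eqref{eq:G} shows that $\sigma_{0}=\eta$. Hence
$$
z\sum_{i=0}^{n-1}\sigma_{i}U^{n-1-i}=G-\eta U^{n}=\eta z(G-C),
$$
where the second equality is $(1-\eta z)G=\eta p$. Dividing by $z$ and
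comparing coefficients of powers of $U$ again gives $M_{0}\xi=\eta\xi$.

As $\eta$ has degree $n$, the polynomial of the basic word is the minimal
polynomial of $\eta$. If $g=1$, then the theorem now follows from
Lemma~\ref{lem:word} by letting $\eta$ run through our sequence.

\subsection{The direction for the repeated word}

Suppose that $g \geq 2$ and repeat the basic word $g$ times. The resulting word
has length $m$ and matrix $M=M_{0}^{g}$. Its polynomial is the minimal
polynomial, $f$, of $\epsilon=\eta^{g}$, and its eigenvector is $\xi$. We show
that its first position is regular, with direction eventually in $\cC$.

Let $\xi_{l}$ be the conjugate of $\xi$ with eigenvalue
$\epsilon_{l}=\eta_{l}^{g}$, and write
$(0,\bd)^{T}=\sum_{l}\gamma_{l}\xi_{l}$. By \eqref{eq:rank1} and
$\bu\xi_{l}=1$,
$$
\Phi(\bd)=f(X)\,\bu M(XI-M)^{-1}(0,\bd)^{T}
=\sum_{l=1}^{n}\gamma_{l}\epsilon_{l}\frac{f(X)}{X-\epsilon_{l}}.
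$$
So $\Phi$ is injective and the position is regular. Now let $\bd$ be its
direction. Evaluating at $X=\epsilon_{l}$ gives
$\gamma_{l}=\epsilon_{l}^{n-2}/f'(\epsilon_{l})$. Thus
$d_{i}=\Tr \big( \epsilon^{n-2}\alpha_{i}/f'(\epsilon) \big)$ for
$0 \leq i \leq n-1$, where $d_{0}=0$. By \eqref{eq:G},
\begin{equation}
\label{eq:D}
\sum_{i=1}^{n-1}d_{i}U^{n-1-i}=\sum_{j=0}^{n-2}D_{j}(-z)^{j},
\quad \text{where }
D_{j}=\Tr \left( \frac{\epsilon^{n-2}\beta_{j}}{f'(\epsilon)} \right).
\end{equation}

To estimate $D_{j}$, write $\Delta_{\mu}=\det \big( \eta_{l}^{\mu_{i}} \big)_{i,l}$
for $\mu \in \bbZ^{n}$, and put
$$
\delta=(n-1,\ldots,1,0), \qquad
\omega=\big( g(n-2)+1,\,g(n-2),\,g(n-3),\ldots,g,0 \big).
$$
The quotient $\Delta_{g\delta}/f'(\epsilon_{l})$ is $(-1)^{l-1}$ times the
Vandermonde determinant of the $\epsilon_{l'}$ with $l' \neq l$. The latter is
the alternant in the $\eta_{l'}$ with exponents $g(n-2),\ldots,g,0$. Its product
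with the $j$-th elementary symmetric function of these $\eta_{l'}$ is the sum
of the alternants obtained by increasing $j$ of the exponents by $1$. Expansion
along the first row therefore shows that
$$
D_{j}\Delta_{g\delta}=\sum_{J \subseteq \{2,\ldots,n\},\ |J|=j}\Delta_{\omega+1_{J}},
$$
where $1_{J}$ is the indicator vector of $J$. The terms with $2 \in J$ vanish,
as they have two equal rows. In the other terms, $\omega+1_{J}$ is strictly
decreasing, since $g \geq 2$. We now use
$s_{\mu}=\Delta_{\mu+\delta}/\Delta_{\delta}$, together with \eqref{eq:schur}
and $\omega-g\delta=(1-g,0,\ldots,0)$. For $0 \leq j \leq n-2$, we obtain
$$
D_{j}=\sum_{J \subseteq \{3,\ldots,n\},\ |J|=j}
\frac{s_{\omega+1_{J}-\delta}}{s_{(g-1)\delta}}
\asymp \kappa^{j}\eta^{1-g}|\eta_{3} \cdots \eta_{j+2}|.
$$
In particular, $D_{j+1}/D_{j} \to 0$ for $j \leq n-3$. So \eqref{eq:D} gives
$$
d_{n-1-j} \asymp \kappa^{j}D_{j} \asymp \eta^{1-g}|\eta_{3} \cdots \eta_{j+2}|,
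$$
and hence $\bd \in \cC$ eventually.

\subsection{Changing the first digit}

Fix $\eta$ such that $\bc$ is dominant and $\bd \in \cC$. The entries of $\xi$
span the ring $\bbZ[\eta]$, so Lemma~\ref{lem:ring} applies to the repeated word
and provides a modulus $Q$. Apply Lemma~\ref{lem:power} to the first position,
with this $Q$ and with $k_{0}=g$. For all large $k$ in an arithmetic
progression, we obtain a word with dominant digits whose first digit differs
from the others and whose polynomial is the minimal polynomial of $\eta^{k}$.

By Lemma~\ref{lem:word}, this word gives a basis tuple $\balpha$ with a purely
periodic expansion of period length $m$ and Hasse-Bernstein unit $\eta^{k}$. By
Lemma~\ref{lem:ring}, $\bbZ+\bbZ\alpha_{1}+\cdots+\bbZ\alpha_{n-1}$ is a ring,
and hence an order of $\bbK$. \qed

\section{Remarks on the Families}

\subsection{Linear families}

The digits in \cite{V} are linear in a parameter. Our words lie in such families
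too, if the field is allowed to vary. Take one of the final words of
Section~\ref{subsect:end}, let $\bd \in \cC$ be the direction of its first
position, and choose a positive integer $q$ such that $q\bd$ is integral. Adding
$tq\bd$ to the first digit gives a word with polynomial $f_{k}(X)-tqX^{n-1}$.
For large integers $t$, Rouch\'{e}'s theorem shows that $n-1$ of its roots lie
in the open unit disc. As its constant term is $\pm 1$, it is irreducible, and
its remaining root is a Pisot unit. So Lemma~\ref{lem:word} gives a family of
degree $n$ and period length $m$ in which just one digit varies.

\subsection{What is not proved}

The construction for Theorem~\ref{thm:1} passes to a much higher power of $\eta$
at each of its $n(m-1)$ moves. Unlike \cite{V}, it gives no closed formula for
the digits.

Nor does it show that the $\alpha_{i}$ are algebraic integers.
Theorem~\ref{thm:2} supplies algebraic integers for every length that occurs if
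$n=2$ or if $\bbK$ has a unit of signature $(+,-,\ldots,-)$. In the other
fields, it does so for the multiples of $n$. We do not know whether the
remaining lengths in Theorem~\ref{thm:1} can always be attained by algebraic
integers.

\begin{thebibliography}{99}

\bibitem{A} B. Adam, \emph{D\'{e}veloppements p\'{e}riodiques de familles
param\'{e}tr\'{e}es de nombres alg\'{e}briques. Application \`{a} la recherche
d'unit\'{e}s}, Th\`{e}se, Universit\'{e} de Metz, 1995.

\bibitem{AR1} B. Adam and G. Rhin, \emph{Periodic Jacobi-Perron expansions
associated with a unit}, J. Th\'{e}or. Nombres Bordeaux \textbf{23} (2011),
527--539.

\bibitem{AR2} B. Adam and G. Rhin, \emph{Periodic Jacobi-Perron expansions
associated with a unit II}, J. Th\'{e}or. Nombres Bordeaux \textbf{31} (2019),
603--611.

\bibitem{B} L. Bernstein, \emph{The Jacobi-Perron Algorithm: Its Theory and
Application}, Lecture Notes in Math. \textbf{207}, Springer, 1971.

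\bibitem{BH} L. Bernstein and H. Hasse, \emph{Einheitenberechnung mittels des
Jacobi-Perronschen Algorithmus}, J. Reine Angew. Math. \textbf{218} (1965),
51--69.

\bibitem{GK} F. Gawron and T. Kobos, \emph{On length of the period of the
continued fraction of $n\sqrt{d}$}, arXiv:2106.02895.

\bibitem{K} O. Karpenkov, \emph{On Hermite's problem, Jacobi-Perron type
algorithms, and Dirichlet groups}, arXiv:2101.12707.

\bibitem{LP} T. Lam and P. Pylyavskyy, \emph{Total positivity for loop groups
II: Chevalley generators}, Transform. Groups \textbf{18} (2013), 179--231.

\bibitem{LR} C. Levesque and G. Rhin, \emph{Two families of periodic Jacobi
algorithms with period lengths going to infinity}, J. Number Theory \textbf{37}
(1991), 173--180.

\bibitem{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Mi} M. Mignotte, \emph{Sur les conjugu\'{e}s des nombres de Pisot},
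C. R. Acad. Sci. Paris S\'{e}r. I Math. \textbf{298} (1984), 21.

\bibitem{PD} R. Paysant-Le Roux and E. Dubois, \emph{Une application des nombres
de Pisot \`{a} l'algorithme de Jacobi-Perron}, Monatsh. Math. \textbf{98}
(1984), 145--155.

\bibitem{P} O. Perron, \emph{Grundlagen f\"{u}r eine Theorie des Jacobischen
Kettenbruchalgorithmus}, Math. Ann. \textbf{64} (1907), 1--76.

\bibitem{V} P. Voutier, \emph{Families of periodic Jacobi-Perron algorithms for
all period lengths}, J. Number Theory \textbf{168} (2016), 472--486.

\end{thebibliography}

\end{document}
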